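\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A restriction theorem independent of the rank\\ and the Harder-Narasimhan filtrations of direct images}
\author{Claude}
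\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We bound the quadratic distance between the Harder-Narasimhan filtration of a torsion-free sheaf on a complex projective manifold and that of its restriction to a general complete intersection curve. The bound is a discriminant times an explicit factor, which does not depend on the rank and tends to zero with the degree. For a single polarization it holds in every degree, and its order of decay is optimal.

We deduce a Mehta-Ramanathan theorem for the direct images of the powers of a relatively ample line bundle which is uniform in the power. When the general fiber is smooth, we show that their Harder-Narasimhan filtrations are determined, up to a bounded error, by one continuous non-Archimedean potential, and that this potential is the uniform limit of its analogues over curves. This answers two questions of Finski. We answer the third one, on finite generation, in the negative.

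\tableofcontents

\section{Introduction}

Let $B$ be a complex projective manifold of dimension $m\geq 2$, and let $H_1,\ldots,H_{m-1}$ be very ample line bundles on it. Degrees and slopes of sheaves on $B$ are computed against $\gamma:=H_1\cdots H_{m-1}$. For a tuple $l=(l_1,\ldots,l_{m-1})$ of positive integers, a \emph{curve of type $l$} is a smooth complete intersection of divisors from the linear systems $|l_iH_i|$. We \emph{normalize} degrees and slopes on such a curve by dividing them by $\ell:=l_1\cdots l_{m-1}$. This article measures how much the Harder-Narasimhan filtration of a sheaf changes under restriction to a general curve of type $l$.

By Mehta-Ramanathan \cite{MR}, it does not change once $l$ is large. The required degree was bounded in terms of the rank by Flenner \cite{Fle}, and in terms of the rank and the discriminant by Bogomolov \cite{Bog} and Langer \cite{Lan}. These bounds are of little help for the direct images $\E_k=\pi_*L^k$ of a polarized family $\pi:X\to B$ of relative dimension $n$, whose ranks grow like $k^n$. The slopes of $\E_k$ have order $k$. Their asymptotic distribution was introduced by Chen \cite{Chen}. It enters the study of the CM line bundle \cite{XZ}, and it governs the Wess-Zumino-Witten equation \cite{Fin2}.

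For a fixed $l$, two classical estimates are available. The Grauert-M\"ulich theorem, cf. \cite[\S 3.1]{HL}, gives an error proportional to the rank. Langer's inequality \cite[Theorem 3.1]{Lan} gives an error of order $k$, which does not decrease with $l$. Finski \cite{Fin} used the ring structure of $\oplus_k\E_k$ to prove that the limiting distributions over curves nevertheless converge to the one over $B$. He interpreted this as a sign of uniformity in $k$ in the theorem of Mehta-Ramanathan, and he asked three questions about the filtrations themselves. We establish this uniformity and answer the questions. Our starting point is an inequality valid for all sheaves.

Let $\E$ be a torsion-free sheaf of rank $r$ and slope $\mu$. We denote by $\mu_1\geq\cdots\geq\mu_r$ its Harder-Narasimhan slopes, and by $\mu^l_1\geq\cdots\geq\mu^l_r$ the normalized Harder-Narasimhan slopes of its restriction to a general curve of type $l$. Put $\gamma_i:=\prod_{j\neq i}H_j$, $a_i:=H_i\cdot\gamma$, $\Delta(\E):=2rc_2(\E)-(r-1)c_1(\E)^2$, and
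\begin{equation}
D_i(\E):=\frac{a_i}{r}\,\Delta(\E)\cdot\gamma_i+\sum_{j=1}^r(\mu_j-\mu)^2 .
\end{equation}
We call the polarization \emph{symmetric} if $H_1=\cdots=H_{m-1}$. For $t\geq1$, we let $r_t:=\binom{t+m}{m}-1$ and
\begin{equation}
\theta(t):=\begin{cases}1/r_t&\text{if the polarization is symmetric},\\ 1/t&\text{otherwise},\end{cases}
\qquad
\theta_l:=\sum_{i=1}^{m-1}\theta(l_i).
\end{equation}
In the symmetric case, we have $\theta_l<1$ for every $l$.

\begin{thm}\label{thm_main}
For every torsion-free sheaf $\E$ on $B$ and every $l$ with $\theta_l<2$, we have
\begin{equation}\label{eq_main}
\sum_{j=1}^r(\mu^l_j-\mu_j)^2\leq\sum_{j=1}^r(\mu^l_j)^2-\sum_{j=1}^r\mu_j^2\leq\frac{1}{2-\theta_l}\sum_{i=1}^{m-1}\theta(l_i)D_i(\E).
\end{equation}
\end{thm}

\begin{rem}
a) For a symmetric polarization and $l=(t,\ldots,t)$, the right-hand side is $\frac{m-1}{2r_t-m+1}D_1(\E)$, which decays like $t^{-m}$. Equality holds for the tangent bundle of $\PP^m$ and $t=1$. For every $t$, the factor is optimal up to a constant depending only on $m$. See Section \ref{sect_ex}.

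b) For a semistable sheaf on a surface, the right-hand side is $D_1(\E)/(t^2+3t-1)$. Langer's inequality gives $D_1(\E)$.
\end{rem}

We turn to direct images. Let $\pi:X\to B$ be a flat surjective morphism from a projective variety, with irreducible general fibers of dimension $n\geq1$, and let $L$ be a relatively ample line bundle. We fix $k_0$ such that for $k\geq k_0$, the restriction of $L^k$ to any fiber is very ample and has no higher cohomology, and we only consider such $k$. Then $\E_k:=\pi_*L^k$ is locally free, of rank $N_k$, and it commutes with base change.

As $k\to\infty$, the measures $\frac1{N_k}\sum_j\delta[\mu_j(\E_k)/k]$ and $\frac1{N_k}\sum_j\delta[\mu^l_j(\E_k)/k]$ have uniformly bounded supports and converge weakly, see \cite[\S\S 2, 3]{Fin}. We denote the limits by $\eta$ and $\eta_l$. With $V$ the degree of $L$ on a fiber, we put
\begin{equation}\label{eq_DL}
D_i(L):={\rm Var}(\eta)+a_i\Big(\frac{(\pi_*c_1(L)^{n+1})^2}{(n+1)^2V^2}-\frac{2\,\pi_*c_1(L)^{n+2}}{(n+1)(n+2)V}\Big)\cdot\gamma_i .
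\end{equation}
The next result is an explicit form of the convergence $\eta_l\to\eta$ from \cite[Theorem 1.3]{Fin}.

\begin{thm}\label{thm_wass}
If $\theta_l<2$, the quadratic Wasserstein distance satisfies
\begin{equation}
W_2(\eta_l,\eta)^2\leq\int x^2d\eta_l-\int x^2d\eta\leq\frac{1}{2-\theta_l}\sum_{i=1}^{m-1}\theta(l_i)D_i(L).
\end{equation}
\end{thm}

To compare the filtrations themselves, we fix a point $b\in B$ and, for each $l$, a curve $C_l$ of type $l$ through $b$. We require that the fiber $Y:=\pi^{-1}(b)$ is integral, that near $b$ the Harder-Narasimhan filtration of each $\E_k$ consists of subbundles, and that the normalized slopes of $\E_k|_{C_l}$ are the general ones, $\mu^l_j(\E_k)$. By \cite[Proposition 4.9]{Fin}, such data exist, with $b$ outside any given countable union of proper subvarieties. Our results hold for every such choice.

The Harder-Narasimhan filtrations of $\E_k$ and $\E_k|_{C_l}$, indexed by the (normalized) slopes, induce two filtrations on $R_k:=H^0(Y,L^k)$. We denote their weight functions by $w$ and $w_l$. On the Berkovich space $Y^{\rm an}$ of semivaluations on $Y$, we define, following \cite{BJ} and \cite[\S 9]{Fin},
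\begin{equation}\label{eq_FS}
\Phi_k(v):=\max_{s\in R_k\setminus0}\big(w(s)-v(s)\big),\qquad \phi:=\lim_{k\to\infty}\frac{\Phi_k}{k}=\sup_k\frac{\Phi_k}{k}.
\end{equation}
The function $\phi$ is the \emph{Fubini-Study potential} of the Harder-Narasimhan filtration. We define $\Phi_{k,l}$ and $\phi_l$ in the same way from $w_l$. Questions 1, 2 and 3 of \cite[\S 9]{Fin} ask whether $\phi$ is continuous, whether the filtration $w$ is finitely generated, and whether $\phi_l$ converges to $\phi$ uniformly.

\begin{thm}\label{thm_pot}
Assume that $Y$ is smooth. There are $k_1,K>0$ such that for every $k>k_1$:
\begin{enumerate}
\item[a)] $0\leq k\phi-\Phi_k\leq K$ on $Y^{\rm an}$. In particular, $\phi$ is continuous.
\item[b)] $0\leq\inf_{v\in Y^{\rm an}}\big(v(s)+k\phi(v)\big)-w(s)\leq K$ for every nonzero $s\in R_k$.
\item[c)] $0\leq k\essinf\eta-\mu_{\min}(\E_k)\leq K$ and $0\leq k\esssup\eta-\mu_{\max}(\E_k)\leq K$.
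\end{enumerate}
The same statements hold for the filtrations $w_l$, with $k_1$ and $K$ independent of $l$.
\end{thm}

\begin{rem}
The total space and the other fibers may be singular. The theorem also holds when $B$ is a curve, with the same proof. By c), we have $\lim\mu_{\min}(\E_k)/k=\essinf\eta$. Over a curve, this identity follows from Xu-Zhuang \cite{XZ}; in general it was left open in \cite[(1.8)]{Fin}. See Chen-Moriwaki \cite{CM} for related results on asymptotic minimal slopes. By c) again, if $\eta$ is a Dirac mass, then $\mu_{\max}(\E_k)-\mu_{\min}(\E_k)$ is bounded.
\end{rem}

Theorems \ref{thm_main} and \ref{thm_pot} combine into a restriction theorem which is uniform over all sections of all powers of $L$.

\begin{thm}\label{thm_unif}
Assume that $Y$ is smooth. There is $K>0$ such that for every $l$ with $\theta_l\leq1$, every $k\geq k_0$ and every nonzero $s\in R_k$, we have
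\begin{equation}\label{eq_unif}
|w_l(s)-w(s)|\leq K\,k\,\theta_l^{1/(n+2)}.
\end{equation}
Consequently, $|\mu^l_j(\E_k)-\mu_j(\E_k)|\leq Kk\theta_l^{1/(n+2)}$ for all $j$, and $\sup_{Y^{\rm an}}|\phi_l-\phi|\leq K\theta_l^{1/(n+2)}$.
\end{thm}

Hence Questions 1 and 3 have positive answers for smooth fibers. Our last result shows that the error term in Theorem \ref{thm_wass} cannot be dropped for large $l$. It also gives a negative answer to Question 2, and it disproves the linear lower bound on minimal slopes expected in \cite[(1.7)]{Fin}.

\begin{thm}\label{thm_ex}
Each of the following occurs for a smooth family $\pi:X\to B$.
\begin{enumerate}
\item[a)] $L$ is relatively ample, $B=\PP^2$, and $\eta_l\neq\eta$ for every $l$.
\item[b)] $L$ is relatively ample, and $w$ is not finitely generated on any Veronese subring.
\item[c)] $L$ is relatively big, and $\mu_{\min}(\pi_*L^k)/k\to-\infty$.
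\end{enumerate}
In b) and c), the base can have any positive dimension.
\end{thm}

We comment on the proofs and their sources. For Theorem \ref{thm_main}, we study the relative Harder-Narasimhan filtration on the universal curve, as in \cite{MR} and \cite{Fle}. We attach to it degrees which record how fast it moves when the curve varies through a fixed point. Bogomolov's inequality on a pencil bounds these degrees from above; this step follows Langer \cite{Lan}. The gain comes from a lower bound. The Pl\"ucker coordinates of the moving filtration give a map, defined over $B$, from symmetric powers of syzygy bundles to an exterior power of $\E$. Syzygy bundles have very small slopes, so a filtration which destabilizes much has to move very fast.

Theorem \ref{thm_pot} uses regularization by multiplier ideals, as in Demailly-Ein-Lazarsfeld \cite{DEL} and Boucksom-Favre-Jonsson \cite{BFJ}. Over a curve, Nadel vanishing would produce an error proportional to the genus, which is too large after normalization. Positivity of direct images, which was combined with Harder-Narasimhan filtrations in \cite{CP} and \cite{XZ}, reduces it to a multiple of the degree.

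Section \ref{sect_prelim} collects the facts we need on filtrations and slopes. We prove Theorem \ref{thm_main} in Section \ref{sect_main} and Theorem \ref{thm_wass} in Section \ref{sect_dir}. Section \ref{sect_mult} contains the estimate with multiplier ideals, from which Theorems \ref{thm_pot} and \ref{thm_unif} are derived in Section \ref{sect_pot}. The examples are in Section \ref{sect_ex}, and Section \ref{sect_open} lists what remains open.

\textbf{Notation.} The weight function of a decreasing filtration $(F^\lambda)_{\lambda\in\mathbb R}$ of a vector space is $w(s):=\max\{\lambda:s\in F^\lambda\}$. A basis is \emph{adapted} if each $F^\lambda$ is spanned by a part of it. The weights of an adapted basis are the \emph{jumping numbers}. We write $\J(\Gamma)$ for the multiplier ideal of an effective $\mathbb Q$-divisor $\Gamma$, and $\omega$ for canonical and dualizing sheaves. Pull-backs of line bundles are often left implicit.

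\section{Slopes and distances between filtrations}\label{sect_prelim}

Here we recall some standard tools, estimate the slopes of syzygy bundles, and show that the middle term of (\ref{eq_main}) controls the distance between the two filtrations.

The slopes $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products, see \cite[Theorem 4.2]{GKP}. Symmetric and exterior powers are direct summands of tensor powers. Hence $\mu_{\min}(\Sym^e\M)\geq e\mu_{\min}(\M)$ for a vector bundle $\M$, and $\mu_{\max}((\Lambda^\rho\E)^{\vee\vee})\leq\rho\mu_{\max}(\E)$.

Suppose that a sheaf $\E$ of rank $r$ on a projective manifold has a filtration with quotients $\G_j$ of ranks $n_j>0$. Since $\Delta(\E)=c_1(\E)^2-2r\ch_2(\E)$, we have
\begin{equation}\label{eq_disc}
\sum_j\frac{\Delta(\G_j)}{n_j}=\frac{\Delta(\E)}{r}+\sum_jn_j\xi_j^2,\qquad \xi_j:=\frac{c_1(\G_j)}{n_j}-\frac{c_1(\E)}{r}.
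\end{equation}
For a real divisor class $\alpha$ on $B$, the Hodge index theorem gives
\begin{equation}\label{eq_hodge}
a_i\,(\alpha^2\cdot\gamma_i)\leq(\alpha\cdot\gamma)^2 .
\end{equation}

If one Harder-Narasimhan polygon lies above another one with the same endpoints, then the sum of the squares of its slopes is at least as large. We will use this in two situations. The polygon rises under specialization in a family of vector bundles on smooth curves, see \cite{Sha} and \cite[\S 5]{Fin}. It also rises when a filtered bundle is replaced by the associated graded bundle, because a subsheaf induces a graded subsheaf of the same rank and degree.

For $0\leq j\leq t$, let $\M_{t,j}\subset H^0(\PP^m,\OO(t))\otimes\OO_{\PP^m}$ be the subbundle whose fiber at a point consists of the forms vanishing there to order at least $j$. The \emph{syzygy bundle} $\M_t:=\M_{t,1}$ has rank $r_t$ and degree $-t$. For $j=1$, the following lemma is due to Flenner \cite{Fle}.

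\begin{lem}\label{lem_syz}
The bundles $\M_{t,j}$ are semistable.
\end{lem}

\begin{proof}
The maximal destabilizing subsheaf is invariant under ${\rm SL}_{m+1}$. So it is a homogeneous subbundle, and its fiber at $[1:0:\cdots:0]$ is a subspace of $\oplus_{i=j}^t\,x_0^{t-i}\,\mathbb C[x_1,\ldots,x_m]_i$ preserved by the stabilizer. The summands are irreducible and pairwise non-isomorphic under ${\rm SL}_m$, and $x_1\partial/\partial x_0$ maps each of them, except the last, non-trivially to the next one. Therefore the subbundle is $\M_{t,j'}$ for some $j'\geq j$. The $i$-th summand corresponds to $\Sym^i\Omega^1_{\PP^m}\otimes\OO(t)$, whose slope $t-i(m+1)/m$ decreases with $i$. Thus $\mu(\M_{t,j'})\leq\mu(\M_{t,j})$.
\end{proof}

For each $i$, we fix a finite morphism $f_i:B\to\PP^m$ with $f_i^*\OO(1)=H_i$.

\begin{lem}\label{lem_syz2}
We have $\mu_{\min}(f_i^*\M_t)\geq-\theta(t)\,t\,a_i$.
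\end{lem}

\begin{proof}
In the symmetric case, $f_i^*\M_t$ is semistable by Lemma \ref{lem_syz} and \cite[Lemma 3.2.2]{HL}, and its slope is $-ta_i/r_t$. In general, $\M_t(1)$ is a quotient of a sum of copies of $\M_1(1)=\Omega^1_{\PP^m}(2)$. It is hence globally generated, and $\mu_{\min}(f_i^*\M_t)\geq-a_i$.
\end{proof}

Any two filtrations $w,w'$ of a finite-dimensional vector space have a common adapted basis $(e_j)$. The numbers
\[
\|w\|^2:=\sum_jw(e_j)^2,\qquad\dist(w,w')^2:=\sum_j\big(w(e_j)-w'(e_j)\big)^2
\]
do not depend on its choice. For the ordered jumping numbers $\lambda_j,\lambda'_j$, we have
\begin{equation}\label{eq_dist}
\sum_j(\lambda_j-\lambda'_j)^2\leq\dist(w,w')^2,\qquad\max_j|\lambda_j-\lambda'_j|\leq\sup_{s\neq0}|w(s)-w'(s)|\leq\dist(w,w').
\end{equation}
The first bound is the rearrangement inequality. The others hold because the weight of a vector is the least weight of a basis vector occurring in it, and $\lambda_j=\max\{\lambda:\dim F^\lambda\geq j\}$.

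\begin{prop}\label{prop_pyth}
Let $\E$ be a torsion-free sheaf on $B$, locally free along a curve $C$ of type $l$. Let $b\in C$ be a point near which the Harder-Narasimhan filtration of $\E$ consists of subbundles. Denote by $w$ and $w'$ the filtrations of the fiber $\E_b$ induced by the Harder-Narasimhan filtrations of $\E$ and of $\E|_C$, the latter with normalized slopes. Then
\[
\dist(w,w')^2\leq\|w'\|^2-\|w\|^2 .
\]
\end{prop}

\begin{proof}
For a subspace $U\subset\E_b$, let $\wt(U)$ be the sum of the jumping numbers of $w'|_U$. Let $F_1\subset\cdots\subset F_h$ be the Harder-Narasimhan filtration of $\E|_C$, with normalized slopes $\nu_1>\cdots>\nu_h$. For a subbundle $G\subset\E|_C$, the semistability of the quotients $F_j/F_{j-1}$ gives
\begin{equation}\label{eq_wt}
\frac{\deg G}{\ell}\leq\nu_h\rk G+\sum_{j<h}(\nu_j-\nu_{j+1})\rk(G\cap F_j)\leq\wt(G_b),
\end{equation}
where we used $\rk(G\cap F_j)\leq\dim(G_b\cap F_{j,b})$. Equality holds for $G=\E|_C$.

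Let $\F_1\subset\cdots\subset\F_p=\E$ be the Harder-Narasimhan filtration of $\E$, with slopes $\lambda_1>\cdots>\lambda_p$. Let $G_j\subset\E|_C$ be the subbundle which agrees with $\F_j|_C$ near $b$. The map $\det\F_j\to\Lambda^{\rk\F_j}\E$ is defined wherever $\E$ is locally free, and it restricts to a nonzero map $\det\F_j|_C\to\det G_j$. So $\deg\F_j\leq\wt(\F_{j,b})$ by (\ref{eq_wt}), with equality for $j=p$. In a common adapted basis, we get
\begin{align*}
\sum_jw(e_j)w'(e_j)&=\lambda_p\wt(\E_b)+\sum_{j<p}(\lambda_j-\lambda_{j+1})\wt(\F_{j,b})\\
&\geq\lambda_p\deg\E+\sum_{j<p}(\lambda_j-\lambda_{j+1})\deg\F_j=\|w\|^2 .
\end{align*}
The statement follows by expanding $\dist(w,w')^2$.
\end{proof}

\section{Variation of the filtration with the curve}\label{sect_main}

In this section we prove Theorem \ref{thm_main}. Until the last step, $\E$ is a semistable torsion-free sheaf of rank $r$ and slope $\mu$.

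Let $P_i$ be the projective space of lines in $f_i^*H^0(\PP^m,\OO(l_i))$. It is a base point free subsystem of $|l_iH_i|$. We put $P:=P_1\times\cdots\times P_{m-1}$ and consider
\[
I:=\{(x,[s_1],\ldots,[s_{m-1}])\in B\times P:\ s_1(x)=\cdots=s_{m-1}(x)=0\},
\]
with the projections $p:I\to B$ and $q:I\to P$. A general fiber $C$ of $q$ is a curve of type $l$ along which $\E$ is locally free. Over $B$, the manifold $I$ is the fiber product of the bundles of lines in $M_i:=f_i^*\M_{l_i}$. Let $h_i$ be the pull-back to $I$ of the hyperplane class of $P_i$. Then ${\rm Pic}(I)=p^*{\rm Pic}(B)\oplus\bigoplus_i\mathbb Zh_i$. The sheaf $p_*\OO(\sum e_ih_i)$ equals $\bigotimes_i\Sym^{e_i}M_i^\vee$ if all $e_i$ are non-negative, and it vanishes otherwise.

By \cite[Theorem 2.3.2]{HL}, there is a filtration $0=\F_0\subset\F_1\subset\cdots\subset\F_h=p^*\E$ by saturated subsheaves which induces the Harder-Narasimhan filtration on a general fiber of $q$. Let $\G_j:=\F_j/\F_{j-1}$ and $n_j:=\rk\G_j$. We write
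\begin{equation}\label{eq_xi}
\xi_j:=\frac{c_1(\G_j)}{n_j}-\frac{p^*c_1(\E)}{r}=p^*\alpha_j-\sum_iy_{j,i}h_i,\qquad x_j:=\alpha_j\cdot\gamma,
\end{equation}
with rational divisor classes $\alpha_j$ on $B$ and rational numbers $y_{j,i}$. The normalized slope of $\G_j|_C$ is $\mu+x_j$, so $x_1>\cdots>x_h$. We also have $\sum_jn_jx_j=0$ and $\sum_jn_jy_{j,i}=0$. We will compare the quantities
\[
W:=\sum_jn_jx_j^2,\qquad T_i:=\sum_jn_jx_jy_{j,i}.
\]
The first one measures the instability of $\E|_C$. The second one measures the motion of the filtration when the $i$-th equation of $C$ varies.

\begin{lem}\label{lem_low}
We have $W\leq\sum_i\theta(l_i)\,l_ia_iT_i$.
\end{lem}

\begin{proof}
Fix $1\leq c<h$, put $\rho:=\rk\F_c$, and write $\det\F_c=p^*A\otimes\OO(-\sum_ie_ih_i)$. By (\ref{eq_xi}),
\[
e_i=\sum_{j\leq c}n_jy_{j,i},\qquad\deg A=\rho\mu+\sum_{j\leq c}n_jx_j .
\]
The inclusion $\F_c\subset p^*\E$ gives a nonzero map $\det\F_c\to p^*(\Lambda^\rho\E)^{\vee\vee}$. By pushing the corresponding section forward to $B$, we see that all $e_i$ are non-negative and that there is a nonzero map
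\[
A\otimes\bigotimes_i\Sym^{e_i}M_i\longrightarrow(\Lambda^\rho\E)^{\vee\vee}.
\]
The minimal slope of its source is then at most the maximal slope of its target. By Lemma \ref{lem_syz2} and the semistability of $\E$, we get $\deg A-\sum_i\theta(l_i)l_ia_ie_i\leq\rho\mu$, that is,
\[
\sum_{j\leq c}n_jx_j\leq\sum_i\theta(l_i)\,l_ia_i\sum_{j\leq c}n_jy_{j,i}.
\]
We multiply this by $x_c-x_{c+1}>0$ and sum over $c$. The lemma follows, since for any numbers $z_j$ with $\sum_jn_jz_j=0$, we have $\sum_{c<h}(x_c-x_{c+1})\sum_{j\leq c}n_jz_j=\sum_jn_jx_jz_j$.
\end{proof}

\begin{lem}\label{lem_up}
For each $i$, we have $2l_ia_iT_i\leq D_i(\E)+W$.
\end{lem}

\begin{proof}
Choose a general line $\Lambda\subset P_i$ and a general point in each of the other factors of $P$. The preimage of their product under $q$ is a smooth connected surface $S$, fibered over $\Lambda$. Its class in $B\times\Lambda$ is $(\ell/l_i)\,\gamma_i\cdot(l_iH_i+h_i)$. On $S$, the class $h_i$ is the class of a fiber, and $h_{i'}=0$ for $i'\neq i$. Therefore
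\begin{equation}\label{eq_onS}
p^*\Delta(\E)\cdot S=\frac{\ell}{l_i}\,\Delta(\E)\cdot\gamma_i,\qquad\xi_j^2\cdot S=\frac{\ell}{l_i}\,\alpha_j^2\cdot\gamma_i-2\ell\,x_jy_{j,i}.
\end{equation}

The surface $S$ is cut out by general members of base point free linear systems. So the sheaves $\G_j|_S$ are torsion-free, and their Chern classes are the restrictions of those of $\G_j$, cf. \cite[\S 1.1]{HL}. We claim that $\Delta(\G_j)\cdot S\geq0$. Otherwise, by Bogomolov's theorem \cite[Theorem 7.3.3]{HL}, there is a subsheaf $\G'\subset\G_j|_S$ for which $c_1(\G')/\rk\G'-c_1(\G_j)/n_j$ lies in the open positive cone of $S$. This class is positive on the nonzero nef class $h_i$. This contradicts the semistability of $\G_j$ on a general fiber.

Now (\ref{eq_disc}) and (\ref{eq_onS}) give
\[
0\leq\frac{\Delta(\E)\cdot\gamma_i}{r}+\sum_jn_j\,\alpha_j^2\cdot\gamma_i-2l_iT_i .
\]
It remains to multiply by $a_i$ and to apply (\ref{eq_hodge}).
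\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The first inequality in (\ref{eq_main}) follows from Proposition \ref{prop_pyth} and (\ref{eq_dist}). For the second one, assume first that $\E$ is semistable. Lemmas \ref{lem_low} and \ref{lem_up} give $2W\leq\sum_i\theta(l_i)(D_i(\E)+W)$, so that
\[
W\leq\frac1{2-\theta_l}\sum_i\theta(l_i)D_i(\E).
\]
The squares of the normalized slopes of $\E$ on a general fiber of $q$ add up to $r\mu^2+W$. This fiber is a specialization of a general curve of type $l$. Hence $\sum_j(\mu^l_j)^2\leq r\mu^2+W$, which settles the semistable case.

Let now $\E$ be arbitrary, with Harder-Narasimhan quotients $\mathscr Q_1,\ldots,\mathscr Q_p$. They are locally free along a general curve $C$ of type $l$, and $\oplus_c\mathscr Q_c|_C$ is the graded bundle of a filtration of $\E|_C$. Therefore
\[
\sum_j\mu^l_j(\E)^2\leq\sum_c\sum_j\mu^l_j(\mathscr Q_c)^2\leq\sum_j\mu_j(\E)^2+\frac1{2-\theta_l}\sum_i\theta(l_i)\sum_cD_i(\mathscr Q_c).
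\]
Finally, (\ref{eq_disc}) and (\ref{eq_hodge}) show that $\sum_cD_i(\mathscr Q_c)\leq D_i(\E)$.
\end{proof}

\section{Quadratic estimates for direct images}\label{sect_dir}

We now apply Theorem \ref{thm_main} to the bundles $\E_k$. No assumption on the singularities of the fibers is made in this section.

\begin{proof}[Proof of Theorem \ref{thm_wass}]
The Riemann-Roch theorem for singular varieties \cite[Theorem 18.3]{Ful} gives $\ch(\E_k)\,{\rm td}(B)=\pi_*(e^{kc_1(L)}\cap{\rm Td}(X))$, where ${\rm Td}(X)$ is the sum of $[X]$ and of classes of smaller dimension. Hence
\[
\ch_j(\E_k)=\frac{k^{n+j}}{(n+j)!}\,\pi_*c_1(L)^{n+j}+O(k^{n+j-1}),\qquad j=0,1,2.
\]
The numbers $\mu_j(\E_k)/k$ stay in a bounded interval, so their variance tends to ${\rm Var}(\eta)$. Comparing with (\ref{eq_DL}), we obtain
\begin{equation}\label{eq_Dlim}
\lim_{k\to\infty}\frac{D_i(\E_k)}{k^2N_k}=D_i(L).
\end{equation}
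We divide (\ref{eq_main}) for $\E_k$ by $k^2N_k$. Its left-hand side becomes the squared Wasserstein distance between the two measures which converge to $\eta_l$ and $\eta$. On a bounded interval, this distance and the second moments are continuous under weak convergence. The theorem follows by letting $k\to\infty$.
\end{proof}

The same argument applies to the filtrations. By Proposition \ref{prop_pyth}, Theorem \ref{thm_main} and (\ref{eq_Dlim}), there is $K>0$ such that $\dist(w_l|_{R_k},w|_{R_k})^2\leq K\theta_lk^2N_k$ for all $k\geq k_0$ and all $l$ with $\theta_l\leq1$. In particular, $w_l$ converges to $w$ for the distance $d_2$ of \cite{BJ}, even if $Y$ is singular. By (\ref{eq_dist}), we get, with another constant $K$,
\begin{equation}\label{eq_fixedk}
\sup_{s\in R_k\setminus0}|w_l(s)-w(s)|\leq K\,\theta_l^{1/2}\,k^{1+n/2}.
\end{equation}

\section{Multiplier ideals and Harder-Narasimhan weights}\label{sect_mult}

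In this section and the next one, $Y$ is smooth. Our aim here is to show that sections of a multiplier ideal attached to a section $u$ inherit a lower bound on their weight from $u$, uniformly in $l$.

Recall that the filtrations $w$ and $w_l$ are submultiplicative, that is, $w(ss')\geq w(s)+w(s')$. This follows from the additivity of $\mu_{\min}$ under tensor products, cf. \cite{Chen} and \cite[\S 3]{Fin}.

We use the following theorem. Its first part is the positivity theorem of Berndtsson-P\u aun and P\u aun-Takayama, see \cite{PT} and \cite[Theorem 21.1]{HPS}. Its second part is the Ohsawa-Takegoshi theorem, cf. \cite[\S 14]{HPS}.

\begin{thm}\label{thm_pos}
Let $f:Z\to C$ be a surjective morphism from a projective manifold to a smooth curve. Let $N$ be a line bundle and $\Gamma$ an effective $\mathbb Q$-divisor on $Z$, such that the class of $N-\Gamma$ contains a smooth semipositive form. Then every quotient bundle of $G:=f_*(\omega_{Z/C}\otimes N\otimes\J(\Gamma))$ has non-negative degree. If $Y=f^{-1}(b)$ is a smooth connected fiber not contained in the support of $\Gamma$, then every section of $\omega_Y\otimes N\otimes\J(\Gamma|_Y)$ is the restriction of a section of $G$ defined near $b$.
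\end{thm}

\begin{prop}\label{prop_key}
There are $k_1\geq k_0$ and $K>0$ with the following property. Let $w'$ be $w$ or one of the $w_l$, and let $u\in R_j$ be nonzero, $j\geq k_0$. Then $w'(u)\leq Kj$. Moreover, for every rational $c>0$, every $k\geq cj+k_1$ and every nonzero $s\in H^0(Y,L^k\otimes\J(c\dv u))$, we have
\begin{equation}\label{eq_key}
w'(s)\geq c\,w'(u)-K(k-cj).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eq_fixedk}), the case of $w$ follows from the case of $w_l$ by letting $l\to\infty$. So let $C:=C_l$, $H:=H_1$ and $d:=H\cdot C=a_1\ell$. Within this proof, slopes on $C$ are not normalized, and we write $w_C:=\ell w_l$. The scheme $X_C:=\pi^{-1}(C)$ is flat over $C$ and has the smooth connected fiber $Y$. It is therefore integral, and smooth along $Y$. Let $\rho:Z\to X_C$ be a resolution which is an isomorphism near $Y$, and let $f:Z\to C$ be the induced map. We fix $x\in C\setminus\{b\}$ and put $F:=f^*x$.

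\emph{Step 1: a bound for the relative canonical sheaf, independent of $C$.} Choose positive integers $p_0,q_0$ such that $P:=L^{p_0}\otimes\pi^*H^{q_0}$ is very ample. It gives an embedding $X\subset\PP^M\times B$, of codimension $e:=M-n$. Choose $\lambda>M+1$ such that the ideal of $X$ twisted by $T:=(\OO(1)\boxtimes H)^\lambda$ is generated by a finite set of global sections. We put
\[
A:=(\omega_{\PP^M}\otimes T^e)|_X=L^{p_1}\otimes\pi^*H^{q_1},\qquad Q:=A|_Y\otimes\omega_Y^{-1},
\]
where $p_1,q_1>0$. We choose $k_1\geq k_0$ such that $L^{k_1-p_1}|_Y\otimes Q^{-i}$ is ample for $0\leq i\leq n$. None of these choices involves $C$.

Let $\sigma$ be an $e$-tuple of the chosen generators. Its Koszul complex on $\PP^M\times C$ maps to $\OO_{X_C}$. By applying $\mathcal Ext^e(-,\omega_{\PP^M\times C})$ and restricting to $X_C$, we get a map $\omega_{X_C}\to A|_{X_C}\otimes\omega_C$. It is an isomorphism at the points where $\sigma$ generates the ideal of $X_C$. We compose it with the trace map $\rho_*\omega_Z\to\omega_{X_C}$ and obtain
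\[
\psi_\sigma:\rho_*\omega_{Z/C}\longrightarrow A|_{X_C}.
\]
Since $X_C$ is smooth along $Y$, its ideal is generated at each point of $Y$ by one of the tuples $\sigma$. So the sections $\psi_\sigma|_Y\in H^0(Y,Q)$ have no common zero.

\emph{Step 2: division on the fiber.} Put $\J:=\J(c\dv u)$. The Koszul complex of the sections $\psi_\sigma|_Y$ is an exact complex of vector bundles, so it stays exact after tensoring with $L^k\otimes\J$. For $1\leq i\leq n$, Nadel vanishing \cite[Theorem 9.4.8]{Laz} and the choice of $k_1$ give
\[
H^i(Y,L^k\otimes Q^{-i-1}\otimes\J)=H^i(Y,\omega_Y\otimes L^{k-p_1}\otimes Q^{-i}\otimes\J)=0 .
\]
It follows that
\begin{equation}\label{eq_div}
s=\sum_\sigma\psi_\sigma|_Y\cdot s_\sigma,\qquad s_\sigma\in H^0(Y,\omega_Y\otimes L^{k-p_1}\otimes\J).
\end{equation}

\emph{Step 3: extension of $u$.} Let $g$ be the genus of $C$, and put $\beta:=\lfloor w_C(u)\rfloor-2g$. The vector $u$ lies in the fiber at $b$ of a subbundle of $\E_j|_C$ with minimal slope $w_C(u)$. After twisting by $\OO(-\beta x)$, this subbundle has minimal slope at least $2g$, so it is globally generated. Hence $u$ extends to a section $\tilde u$ of $L^j(-\beta F)$ on $Z$.

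In particular, $(jL-\beta F)\cdot P^n\geq0$ on $Z$, which means that
\[
\beta\,(P^n\cdot Y)\leq j\,\ell\,(L\cdot P^n\cdot\pi^*\gamma).
\]
We apply this to the powers $u^q$, use $w_C(u^q)\geq qw_C(u)$, and let $q\to\infty$. This gives $w_l(u)\leq Kj$, with $K$ independent of $l$.

If we replace $(u,j,c)$ by $(u^q,qj,c/q)$, then $\J$ and $cj$ do not change, and $c\,w_C(u)$ does not decrease. So in proving (\ref{eq_key}) we may assume that $c(2g+1)\leq1$. Then $c\beta\geq c\,w_C(u)-1$.

\emph{Step 4: positivity.} We put
\[
\Gamma:=c\dv\tilde u,\qquad z:=\frac{k-p_1-cj}{p_0}>0,\qquad\tau:=\lfloor c\beta-zq_0d\rfloor,\qquad N:=L^{k-p_1}(-\tau F).
\]
Then $N-\Gamma$ is numerically equivalent to $zP+(c\beta-zq_0d-\tau)F$. This is a non-negative combination of pull-backs of ample classes, so Theorem \ref{thm_pos} applies. The maps $\psi_\sigma$ induce maps
\[
G\otimes H^{-q_1}\otimes\OO(\tau x)\longrightarrow\E_k|_C ,
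\]
whose source has minimal slope at least $\tau-q_1d$. Their images thus lie in the step of the Harder-Narasimhan filtration of $\E_k|_C$ indexed by $\tau-q_1d$. Since $\Gamma|_Y=c\dv u$, each $s_\sigma$ extends to a local section of $G$. By (\ref{eq_div}), we conclude that
\[
w_C(s)\geq\tau-q_1d\geq c\,w_C(u)-2-q_1d-(k-cj)q_0d .
\]
We divide by $\ell$. As $d=a_1\ell$ and $k-cj\geq1$, we get (\ref{eq_key}) for any $K\geq a_1(2+q_0+q_1)$.
\end{proof}

\section{Continuity and convergence of the potentials}\label{sect_pot}

This section derives Theorems \ref{thm_pot} and \ref{thm_unif} from Proposition \ref{prop_key}.

The maximum in (\ref{eq_FS}) may be taken over an adapted basis of $R_k$. As $L^k|_Y$ is globally generated, $\Phi_k$ is finite and continuous. The sequence $\Phi_k$ is superadditive, which explains the equality in (\ref{eq_FS}). We use two facts due to Boucksom-Jonsson. First, divisorial valuations are dense in $Y^{\rm an}$, see \cite[\S 2]{BJ2}. Second, for a submultiplicative filtration with linearly bounded weights and a nonzero $s\in R_k$, we have
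\begin{equation}\label{eq_hom}
\inf_{v\in Y^{\rm an}}\big(v(s)+k\phi(v)\big)=\overline w(s):=\lim_{q\to\infty}\frac{w(s^q)}{q}.
\end{equation}
This form of the valuation theorem of Rees is \cite[Theorem 2.16]{BJ}.

\begin{proof}[Proof of Theorem \ref{thm_pot}]
We write the proof for $w$. It applies to each $w_l$ with the same constants. Let $k_1$ and $K$ be as in Proposition \ref{prop_key}, so that $\phi\leq K$. We enlarge $k_1$ so that $L^{k_1}\otimes\omega_Y^{-1}\otimes P^{-n}$ is ample on $Y$, where $P$ is very ample. We will obtain the theorem with the constant $K':=2Kk_1$. Fix $k>k_1$ and put $p:=k-k_1$.

a) Let $u\in R_{pq}$ be nonzero, with $q$ large, and put $\J:=\J(\frac1q\dv u)$. The sheaf $L^k\otimes\J$ is globally generated by \cite[Proposition 9.4.26]{Laz}. The subadditivity theorem \cite{DEL} gives $\OO_Y(-\dv u)=\J(\dv u)\subset\J^q$. So for each $v\in Y^{\rm an}$ there is a nonzero section $s$ of $L^k\otimes\J$ with $v(s)\leq v(u)/q$. By (\ref{eq_key}),
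\[
\Phi_k(v)\geq w(s)-v(s)\geq\frac{w(u)-v(u)}{q}-Kk_1 .
\]
We maximize over $u$ and let $q\to\infty$. This gives $\Phi_k\geq p\phi-Kk_1\geq k\phi-K'$. The bound $\Phi_k\leq k\phi$ is part of (\ref{eq_FS}). Thus $\phi$ is a uniform limit of continuous functions.

b) Let $s\in R_k$ be nonzero. We apply (\ref{eq_key}) to $u:=s^q$ and $c:=p/(kq)$. This is allowed because $\J(\frac pk\dv s)\supset\OO_Y(-\dv s)$. As $q\to\infty$, we get $w(s)\geq\frac pk\overline w(s)-Kk_1$. Since $\overline w(s)\leq Kk$, it follows that $w(s)\geq\overline w(s)-K'$. Submultiplicativity gives $w(s)\leq\overline w(s)$, and we conclude by (\ref{eq_hom}).

c) At the trivial valuation, $\Phi_k$ equals $\mu_{\max}(\E_k)$, and $\phi$ equals $\esssup\eta$ by \cite[Theorem 1.1]{Fin}. So the claim on the maximal slope is a special case of a).

For each $v$, some $s\in R_k$ has $v(s)=0$. Hence $\mu_{\min}(\E_k)\leq\Phi_k(v)\leq k\phi(v)$. On the other hand, $v(s)\geq0$ for all $s$ and $v$. Together with b), this gives
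\[
k\inf\phi-K'\leq\mu_{\min}(\E_k)\leq k\inf\phi .
\]
In particular $\inf\phi\leq\essinf\eta$, and it remains to prove the opposite inequality.

Let $\tau>\inf\phi$. By continuity and density, there is a divisorial valuation $v$ with $\phi(v)<\tau$. Any $s\in R_j$ with $w(s)\geq j\tau$ satisfies $v(s)\geq j(\tau-\phi(v))$. Fix a closed point $y$ in the center of $v$. By Izumi's inequality, such sections vanish at $y$ to order at least $\epsilon j$, for some $\epsilon>0$ independent of $j$. Since $L$ is ample, $L^j$ separates jets at $y$ of order proportional to $j$. So for large $j$, a fixed positive proportion of the slopes of $\E_j$ is smaller than $j\tau$. Therefore $\eta(]-\infty,\tau])>0$, and $\essinf\eta\leq\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unif}]
In this proof, $K$ denotes various constants independent of $k$ and $l$. Put $\epsilon:=\theta_l^{1/(n+2)}\leq1$ and $k_2:=k_1+\lceil1/\epsilon\rceil$. The right-hand side of (\ref{eq_fixedk}) equals $Kk\epsilon\,(k\epsilon)^{n/2}$. For $k\leq k_2$, we have $k\epsilon\leq k_1+2$, so (\ref{eq_unif}) holds in this range.

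In particular, $|\Phi_{k_2,l}-\Phi_{k_2}|\leq Kk_2\epsilon$. By Theorem \ref{thm_pot}a), applied to $w$ and $w_l$,
\[
\sup|\phi_l-\phi|\leq K\epsilon+K/k_2\leq2K\epsilon .
\]
For $k>k_2$, Theorem \ref{thm_pot}b) gives $|w_l(s)-w(s)|\leq K+k\sup|\phi_l-\phi|$. Since $k\epsilon\geq1$ in this range, (\ref{eq_unif}) follows. The statement on the slopes is a consequence of (\ref{eq_dist}).
\end{proof}

\section{Examples and sharpness}\label{sect_ex}

We first test Theorem \ref{thm_main} on $B=\PP^m$ with $H_i=\OO(1)$ and $l=(t,\ldots,t)$, and then prove Theorem \ref{thm_ex}.

The tangent bundle is semistable and has $\Delta=m+1$. Its splitting type on a line is $(2,1,\ldots,1)$. So for $t=1$, all three terms of (\ref{eq_main}) equal $(m-1)/m$.

For arbitrary $t$, take $\E=\M_{2t}$. It is semistable, of rank $r=r_{2t}$ and slope $-2t/r$, and $D_1(\E)=4t^2(r+1)/r$. If $s_1$ is one of the equations of $C$, then $\E|_C$ contains the trivial bundle with fiber $s_1\cdot H^0(\PP^m,\OO(t))$. As $\E|_C$ is itself contained in a trivial bundle, at least $r_t+1$ of its slopes vanish. The left-hand side of (\ref{eq_main}) is therefore at least $4t^2(r_t+1)/r^2$. Its ratio to the right-hand side is at least
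\[
\frac{(r_t+1)(2r_t-m+1)}{(m-1)\,r(r+1)}\geq\frac{4^{-m}}{m-1},
\]
because $r_t\geq m$ and $r+1\leq2^m(r_t+1)$.

\begin{proof}[Proof of Theorem \ref{thm_ex}]
a) We view $B=\PP^2$ as the plane $\{z=0\}$ in $\PP^3$. Let $X$ be the blow-up of $\PP^3\times B$ along the graph of the inclusion, with exceptional divisor $E$, and let $L:=\OO_{\PP^3}(2)\otimes\OO(-E)$. The family is smooth, and $L$ is relatively ample. The fiber of $\E_k$ at a point consists of the forms of degree $2k$ on $\PP^3$ which vanish there to order at least $k$. So $N_k\sim7k^3/6$. Expanding in powers of $z$, we find
\[
\E_k=\OO^{\oplus\binom{k+3}{3}}\oplus\bigoplus_{j=1}^k\M_{k+j,j}.
\]
On $\PP^2$, the bundle $\M_{t,j}$ has rank $(t-j+1)(t+j+2)/2$ and degree
\[
-\sum_{i<j}(i+1)(t-3i/2)=-j(j+1)(t-j+1)/2 .
\]
By Lemma \ref{lem_syz}, the $j$-th summand is semistable of slope $-j(j+1)/(k+2j+2)$. For $\epsilon>0$, the summands with $1\leq j\leq\epsilon k$ have total rank $O(\epsilon k^3)$, and those with $j>\epsilon k$ have slope at most $-\epsilon^2k/5$. It follows that $\eta(\{0\})=1/7$.

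Let $C\subset B$ be a smooth curve of degree $l$, with equation $s$. Then $\M_{k+j,j}|_C$ contains the trivial bundle with fiber $s^j\cdot H^0(\PP^2,\OO(k+j-jl))$. For $1\leq j\leq k/(2l)$, its rank is at least $k^2/8$. Since $\E_k|_C$ is contained in a trivial bundle, at least $\binom{k+3}{3}+\lfloor k/(2l)\rfloor k^2/8$ of its slopes vanish. Hence $\eta_l(\{0\})>1/7$.

For b) and c), we use split projective bundles over an abelian surface, in the manner of Cutkosky \cite{Cut}. Let $A$ be an elliptic curve, and let $p:A\times A\to A$ be the second projection. Let $\Sigma:=\{0\}\times A$, and let $\Sigma'$ be the diagonal. For integers $x,y$ with $N:=x+y>0$, the bundle
\[
V_{x,y}:=p_*\OO(x\Sigma+y\Sigma')
\]
has rank $N$ and, by Riemann-Roch, degree $xy$.

We claim that it is semistable. After the base change by the multiplication $[N]:A\to A$, the class of $x\Sigma+y\Sigma'$ corresponds, in coordinates $(\zeta,\zeta')$, to the Hermitian form
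\[
x|\zeta|^2+y|\zeta-N\zeta'|^2=N|\zeta-y\zeta'|^2+Nxy|\zeta'|^2 .
\]
So the automorphism $(\zeta,\zeta')\mapsto(\zeta-y\zeta',\zeta')$ turns the line bundle into an external product. Thus $[N]^*V_{x,y}$ is a sum of copies of one line bundle, and the claim follows.

b) Let $X$ be the bundle of one-dimensional quotients of $\OO(\Sigma)\oplus\OO(\Sigma')$, mapped to $A$ through $p$. The line bundle $L:=\OO_X(1)$ is relatively ample, and $\E_k=\oplus_{j=0}^kV_{k-j,j}$. The jumping numbers of $w$ on $R_k$ are $j(k-j)/k$, and they include $1-1/k$. The jumping numbers of a finitely generated filtration lie in a finitely generated subgroup of $\mathbb R$. Here their denominators are unbounded on every Veronese subring.

c) We use $\OO(\Sigma)\oplus\OO(\Sigma'-\Sigma)$ instead. The direct image of $\OO(k\Sigma'-k\Sigma)$ vanishes, so $\pi_*L^k=\oplus_{j=0}^{k-1}V_{k-2j,j}$. Its rank is $k(k+1)/2$, and the fibers are surfaces, so $L$ is relatively big. The summand with $j=k-1$ is a line bundle of degree $-(k-1)(k-2)$.

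To obtain b) and c) over a base of dimension $m$, we take the product of $X$ and of $A$ with $\PP^{m-1}$. The summands stay semistable by the same argument, and all slopes are multiplied by one positive integer.
\end{proof}

\section{Remaining questions}\label{sect_open}

We close with three problems which our methods do not settle.

Assume that $Y$ is smooth and that $\essinf\eta\geq0$. Since $L^k$ is a quotient of $\pi^*\E_k$, Theorems \ref{thm_pot} and \ref{thm_unif} show that the class $L+K\theta_l^{1/(n+2)}\pi^*H_1$ is nef on $\pi^{-1}(C_l)$. We have not been able to decide whether $L$ itself is nef there for large $l$. This property is the hypothesis of the height inequality of Zhang \cite{Zha}. Theorem \ref{thm_ex}a) shows that it cannot be obtained from a stabilization of the whole measure.

The exponent $1/(n+2)$ in Theorem \ref{thm_unif} comes from bounding a maximum by a sum of squares, and we do not know whether it is optimal. Likewise, the examples of Section \ref{sect_ex} show that Theorem \ref{thm_main} is sharp among bounds valid for all sheaves, but they do not determine the rate of convergence of $\eta_l$ for one fixed family.

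Finally, for non-symmetric polarizations, the value $\theta(t)=1/t$ comes only from the crude estimate in Lemma \ref{lem_syz2}. Any better lower bound for $\mu_{\min}(f_i^*\M_t)$ would improve Theorems \ref{thm_main}, \ref{thm_wass} and \ref{thm_unif} accordingly.

\begin{thebibliography}{99}

\bibitem{Bog} F.~Bogomolov. Stable vector bundles on projective surfaces. \emph{Mat. Sb.} 185 (1994).

\bibitem{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson. Singular semipositive metrics in non-Archimedean geometry. \emph{J. Algebraic Geom.} 25 (2016).

\bibitem{BJ} S.~Boucksom, M.~Jonsson. A non-Archimedean approach to K-stability, I: Metric geometry of spaces of test configurations and valuations. arXiv:2107.11221.

\bibitem{BJ2} S.~Boucksom, M.~Jonsson. Global pluripotential theory over a trivially valued field. \emph{Ann. Fac. Sci. Toulouse Math.} 31 (2022).

\bibitem{Chen} H.~Chen. Convergence des polygones de Harder-Narasimhan. \emph{M\'em. Soc. Math. Fr.} 120 (2010).

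\bibitem{CM} H.~Chen, A.~Moriwaki. Hilbert-Samuel formula and positivity over adelic curves. arXiv:2207.02033.

\bibitem{CP} G.~Codogni, Z.~Patakfalvi. Positivity of the CM line bundle for families of K-stable klt Fano varieties. \emph{Invent. Math.} 223 (2021).

\bibitem{Cut} S.~D.~Cutkosky. Zariski decomposition of divisors on algebraic varieties. \emph{Duke Math. J.} 53 (1986).

\bibitem{DEL} J.-P.~Demailly, L.~Ein, R.~Lazarsfeld. A subadditivity property of multiplier ideals. \emph{Michigan Math. J.} 48 (2000).

\bibitem{Fin} S.~Finski. On the Harder-Narasimhan slopes of direct images. arXiv:2402.08554.

\bibitem{Fin2} S.~Finski. About Wess-Zumino-Witten equation and Harder-Narasimhan potentials. arXiv:2407.06034.

\bibitem{Fle} H.~Flenner. Restrictions of semistable bundles on projective varieties. \emph{Comment. Math. Helv.} 59 (1984).

\bibitem{Ful} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

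\bibitem{GKP} D.~Greb, S.~Kebekus, T.~Peternell. Movable curves and semistable sheaves. \emph{Int. Math. Res. Not.} (2016).

\bibitem{HPS} C.~Hacon, M.~Popa, C.~Schnell. Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun. \emph{Contemp. Math.} 712 (2018).

\bibitem{HL} D.~Huybrechts, M.~Lehn. \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem{Lan} A.~Langer. Semistable sheaves in positive characteristic. \emph{Ann. of Math.} 159 (2004).

\bibitem{Laz} R.~Lazarsfeld. \emph{Positivity in algebraic geometry II}. Springer, 2004.

\bibitem{MR} V.~B.~Mehta, A.~Ramanathan. Semistable sheaves on projective varieties and their restriction to curves. \emph{Math. Ann.} 258 (1982).

\bibitem{PT} M.~P\u aun, S.~Takayama. Positivity of twisted relative pluricanonical bundles and their direct images. \emph{J. Algebraic Geom.} 27 (2018).

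\bibitem{Sha} S.~Shatz. The decomposition and specialization of algebraic families of vector bundles. \emph{Compositio Math.} 35 (1977).

\bibitem{XZ} C.~Xu, Z.~Zhuang. On positivity of the CM line bundle on K-moduli spaces. \emph{Ann. of Math.} 192 (2020).

\bibitem{Zha} S.-W.~Zhang. Heights and energies of nef line bundles. III. Fibrations over a polarized base. arXiv:2611.31691.

\end{thebibliography}

\end{document}
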